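# The limiting eigenvalue distribution of non-Hermitian band matrices with arbitrary i.i.d. rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical eigenvalue distribution of a complex band matrix with fixed bandwidth and i.i.d. rows converges almost surely to a nonrandom probability measure. The law of a row is arbitrary: we assume no moments, no density and no invertibility. Under logarithmic moment conditions we also prove the Thouless formula and log-Hölder continuity. Goldsheid and Khoruzhenko proved these statements for tridiagonal matrices under positive and negative power moment conditions. We extend the convergence theorem to block band matrices with a random diagonal, and show that it fails for general i.i.d. blocks.

## 1. Introduction

Fix integers $p,q\ge1$ and put $d=p+q$. Let $a_j=(a_j(k))_{-q\le k\le p}$, $j\ge1$, be random vectors in $\mathbb C^{d+1}$. Let $H_n$ be the $n\times n$ matrix with
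$$(H_n)_{j,j+k}=a_j(k)\qquad(-q\le k\le p)$$
and all other entries zero. Let $\mu_n$ be its normalized eigenvalue counting measure.

If $a_j(p)\ne0$, the equation $\sum_k a_j(k)y_{j+k}=zy_j$ defines a $d\times d$ companion matrix
$$g(a_j):(y_{j-q},\dots,y_{j+p-1})\mapsto(y_{j-q+1},\dots,y_{j+p}).$$
We write $\gamma_1(z)\ge\dots\ge\gamma_d(z)$ for the Lyapunov exponents of $g(a_n)\cdots g(a_1)$, when they are defined.

### Previous results

Goldsheid and Khoruzhenko [GK] treated $p=q=1$ with nonconstant i.i.d. rows satisfying
$$\mathbb E\big(\|a_1\|^\delta+|a_1(1)|^{-\delta}+|a_1(-1)|^{-\delta}\big)<\infty\quad\text{for some }\delta>0 .$$
They proved almost sure convergence of $\mu_n$ and of the normalized log-determinants, the Thouless formula, and log-Hölder continuity of the limit.

In September 2026, Han [H1, footnote 1] recorded that, for non-Hermitian random band matrices of fixed width, the limit was known to exist only in the case covered by [GK]. He has since studied block tridiagonal matrices with complex Gaussian entries [H2], obtaining the limiting mean density in the bulk for every block size, as well as local statistics. For growing bandwidth, see [H0, H1].

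Constant rows give banded Toeplitz matrices, treated by Schmidt, Spitzer and Hirschman [SS, Hi]. A Thouless formula for complex quasi-periodic Schrödinger operators is proved in [WWYZ]. The Hermitian case on a strip is classical [CS].

### New results

**Theorem 1.** Let $a_1,a_2,\dots$ be i.i.d. with an arbitrary law on $\mathbb C^{d+1}$.

**(a)** There is a nonrandom probability measure $\mu$ on $\mathbb C$ such that, almost surely, $\mu_n\to\mu$ weakly.

**(b)** If $\mathbb E\log^+\|a_1\|<\infty$, then $\int\log^+|\lambda|\,d\mu<\infty$, and almost surely
$$\frac1n\log|\det(z-H_n)|\to U(z):=\int\log|z-\lambda|\,d\mu(\lambda)\quad\text{for Lebesgue-a.e. }z .$$

**(c)** Suppose in addition that $\mathbb E\log|a_1(p)|>-\infty$ and that $a_1(-q)$ is not a.s. zero. Then for every $z\in\mathbb C$,
$$\gamma_1(z)+\dots+\gamma_p(z)=\int\log|z-\lambda|\,d\mu(\lambda)-\mathbb E\log|a_1(p)| .$$
In particular, $\mu=\frac1{2\pi}\Delta(\gamma_1+\dots+\gamma_p)$.

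**(d)** If also $\mathbb E\log|a_1(-q)|>-\infty$, then for every $z$,
$$\mu\{\lambda:|\lambda-z|\le\delta\}=o\big(1/\log(1/\delta)\big)\quad\text{as }\delta\to0 .$$

For $p=q=1$, part (a) removes every assumption of [GK] other than that the rows are i.i.d., and (b)–(d) replace power moments by logarithmic ones. Diagonal matrices show that the moment condition in (b) cannot be weakened.

**Theorem 2.** Let $W\ge1$, and suppose that the groups of rows $(a_{iW+1},\dots,a_{iW+W})$, $i\ge0$, are i.i.d. Assume:

**(D)** There are a group $b$ and nonzero numbers $t_1,\dots,t_W$ such that the support of the law contains all $2^W$ groups obtained from $b$ by adding $t_j$ to the $j$-th diagonal entry, for $j$ in a subset of $\{1,\dots,W\}$.

Then (a) holds as $n\to\infty$ through multiples of $W$. So does (b), provided $\mathbb E\log^+\|a_j\|<\infty$ for $j\le W$.

Condition (D) holds whenever the diagonal entries are nonconstant, and independent of each other and of the remaining entries. Theorem 2 therefore covers block tridiagonal matrices with i.i.d. entries of any nonconstant law. It also covers Hatano–Nelson and Anderson models on strips with any nonconstant complex i.i.d. potential, including Bernoulli potentials. Section 7 shows that (D) cannot simply be omitted. Periodic boundary conditions are not treated here.

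### Method

Without moments there are no Lyapunov exponents. We show instead that changes made at the two ends of a long matrix affect its characteristic polynomial almost multiplicatively (Proposition 5.1). This gives a convergent expansion of $\mu_n$ in local terms. The estimate is uniform for large $|z|$, which prevents mass from escaping to infinity.

Several ideas come from earlier work. Section 5 is a counting version of the pivoting technique of Gouëzel [Go], which Péneau [Pe] developed for matrix products without moments. Lemma 5.2 is a form of the avalanche principle [GS]. Section 4 uses ideas on proximal semigroups from [GM, AMS]. The analysis of companion matrices is inspired by [BH]. For related results on zeros of random products in holomorphic families, see [DD].

### Notation

Norms are Euclidean or operator norms, and $\operatorname{col}Y$ is the column space of $Y$. For $Y\neq0$ put $\sigma(Y)=\|\Lambda^2Y\|/\|Y\|^2$, the ratio of the second singular value to the first.

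Let $K=\mathbb C(z)$, and let $\widehat K=\mathbb C((1/z))$ be the field of formal Laurent series at infinity. The *degree* of a matrix over $\widehat K$ is the highest power of $z$ occurring in it. Convergence in $\widehat K$ means that the degree of the difference tends to $-\infty$. Measurability in $\widehat K$ is understood coefficientwise.

## 2. Transfer matrices

### 2.1. Reductions for Theorem 1(a)–(c)

If $H_n$ is a.s. upper triangular for all $n$, or a.s. lower triangular for all $n$, then (a) and (b) follow from the law of large numbers. Otherwise we decrease $p,q$ so that neither $a_1(p)$ nor $a_1(-q)$ is a.s. zero.

Let $m$ be the greatest common divisor of those $k$ for which $a_1(k)$ is not a.s. zero. Splitting indices modulo $m$ decomposes $H_n$ into $m$ matrices with parameters $p/m,q/m$ and a common row law. The exponents $\gamma_i$ are those of the smaller model, divided by $m$ and each repeated $m$ times. So we may assume $m=1$.

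If the rows are constant, $H_n$ is a Toeplitz matrix. Let $t_1(z),\dots,t_d(z)$ be the roots of $\sum_k a(k)t^k=z$, in order of decreasing modulus, so that $\gamma_i=\log|t_i|$. The classical theory ([SS, Hi]; see [BG, Chapter 11]) states that $\mu_n$ converges, and that for a.e. $z$
$$\frac1n\log|\det(z-H_n)|\to\log|a(p)|+\sum_{i\le p}\log|t_i(z)|=U(z).$$
Both sides of the last equality are subharmonic, so it holds everywhere.

Two cases remain, and we treat them together.

* **Case I.** $W=1$, the rows are nonconstant, neither outer entry is a.s. zero, and $m=1$.
* **Case II.** The setting of Theorem 2.

### 2.2. The characteristic polynomial

For a row $a$ put $\xi_k=z\delta_{kq}-a(k-q)$, $0\le k\le d$. In the standard basis $e_0,\dots,e_{d-1}$, with $e_{-1}=0$,
$$g(a)e_k=e_{k-1}-(\xi_k/\xi_d)e_{d-1}.$$
Only the last row of $g(a)$ is nonconstant. Hence
$$M(a)=(-1)^p\xi_d\,\Lambda^pg(a)$$
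is linear in $(\xi_0,\dots,\xi_d)$, and is defined even if $a(p)=0$. Let $Z$ be the coefficient of $\xi_q=z-a(0)$ in $M(a)$, and let $\mathbf e=e_q\wedge\dots\wedge e_{d-1}$.

**Lemma 2.1.** We have $Z\mathbf e=\mathbf e$, and $Z^n=\mathbf e\mathbf e^T$ for $n\ge p$. Moreover,
$$\det(z-H_n)=\mathbf e^TM(a_n)\cdots M(a_1)\mathbf e .$$

*Proof.* A basis vector $e_I$ of $\Lambda^p\mathbb C^d$ is killed by $Z$ unless $q\in I$ and $0\notin I$. Otherwise it is sent to $\pm e_{I'}$, where $I'=((I\setminus\{q\})-1)\cup\{d-1\}$. The principal minor of $g(a)$ on the last $p$ indices is $(-1)^p\xi_q/\xi_d$, so $Z\mathbf e=\mathbf e$.

Any other $I$ misses an index in $[q,d-1]$. That missing index decreases by one at each step until it equals $q$. Thus $Z^pe_I=0$.

It follows that both sides of the determinant identity are monic of degree $n$. Suppose that all $a_j(p)\ne0$. The right side vanishes exactly when the difference equation has a nonzero solution vanishing on $[1-q,0]$ and on $[n+1,n+p]$, that is, when $z$ is an eigenvalue of $H_n$. For generic rows the eigenvalues are simple, so the identity holds. It extends to all rows by continuity. ∎

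A *letter* is a group of $W$ rows belonging to the support $\mathcal A$ of the law. A *word* is a finite string of letters, and a *random word* has i.i.d. letters. For a letter $b=(a_1,\dots,a_W)$ put $M_b=M(a_W)\cdots M(a_1)$. For a word $w=b_1\cdots b_n$ of length $|w|=n$ put
$$M_w=M_{b_1}\cdots M_{b_n},\qquad D_w=\mathbf e^TM_w\mathbf e .$$
Then $D_w$ is the characteristic polynomial of the band matrix obtained by reading $w$ from right to left. It is monic of degree $W|w|$.

### 2.3. Algebraic structure

**Proposition 2.2.** In both cases there exist an integer $s\geq 1$, matrices $Q_1,Q_2$ over $K$, a row $f_0$ and a column $x_0$ over $K$, an idempotent $P\in\operatorname{Mat}_s(K)$, and an irreducible algebraic cone $\mathcal C\subset\mathbb C^s$ containing the standard basis, such that the $s\times s$ matrices $T_w=Q_1M_wQ_2$ satisfy:

* **(R1)** $T_{vw}=T_vT_w$ and $D_w=f_0T_wx_0$.
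* **(R2)** $P$ commutes with every $T_w$, and the matrices $PT_w$ span $P\operatorname{Mat}_s(K)P$.
* **(R3)** For all complex $z$ outside a finite set, $\mathcal C$ contains $x_0$ and $f_0^T$ and is invariant under all $T_w$ and $T_w^T$. Moreover, $Px\ne0$ and $x^TP\ne0$ for all $x\in\mathcal C\setminus\{0\}$.

In Case I we can take $T_w=M_w$.

*Proof in Case II.* Let $\mathfrak A$ be the $K$-span of all $M_w$. The alternating sum of $M_b$ over the $2^W$ letters in (D) is $\pm t_1\cdots t_WZ^W$. Hence $\mathbf e\mathbf e^T\in\mathfrak A$.

Put $V=\mathfrak A\mathbf e$ and $V'=\{x\in V:\mathbf e^T\mathfrak Ax=0\}$. Let $T_w$ be the action of $M_w$ on $V/V'$ in some basis, and let $x_0,f_0$ be induced by $\mathbf e,\mathbf e^T$. The vectors $T_vx_0$ span $V/V'$, and the rows $f_0T_w$ span its dual. The span of the $T_w$ contains every $T_vx_0f_0T_w$, so it is the full matrix algebra. Take $P=I$ and $\mathcal C=\mathbb C^s$.

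*Proof in Case I.* Take $T_w=M_w$ and $x_0=f_0^T=\mathbf e$, and let $\mathcal C$ be the cone of decomposable $p$-vectors. This cone is invariant under $M(a)$ and $M(a)^T$, by continuity when $a(p)=0$. It remains to construct $P$.

Let $\mathcal R$ be the complex affine hull of $\mathcal A$, and let $\mathcal R^\circ$ be its dense subset where $a(p)a(-q)\ne0$. Since $M(a)$ is affine in $a$, the sets $M(\mathcal A)$ and $M(\mathcal R^\circ)$ generate the same algebra.

Let $\overline K$ be an algebraic closure of $K$. As an abstract field it is isomorphic to $\mathbb C$. Let $\mathbf G\subset GL_d(\overline K)$ be the Zariski closure of the group generated by the scalars and $g(\mathcal R^\circ)$, and let $\mathfrak g$ be its Lie algebra. We use Cartan's classical theorem (see [GQS]):

> An irreducible Lie subalgebra of $\mathfrak{gl}_d(\mathbb C)$ that contains a matrix of rank one is $\mathfrak{sl}_d$ or $\mathfrak{sp}(\Omega)$ for a symplectic form $\Omega$, possibly with the scalars added.

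*Step 1: $\mathfrak g$ satisfies these hypotheses.* Choose $a\in\mathcal R^\circ$ with $\gcd\{k:a(k)\ne0\}=1$, and a nonzero direction $b$ of $\mathcal R$. Put $g=g(a)$ and $\hat a(t)=\sum_k a(k)t^k$.

The characteristic polynomial of $g$ is proportional to $t^q(z-\hat a(t))$. This polynomial has degree one in $z$, with coprime coefficients, so it is irreducible over $K$. Thus $g$ has distinct eigenvalues $\lambda_i$, and every nonzero row or column over $K$ is cyclic for $g$.

The derivative of $g^{-1}g(a+\epsilon b)$ at $\epsilon=0$ lies in $\mathfrak g$. It is nonzero, because $b$ is constant in $z$ and so is not proportional to $(\xi_k)$. Only the last row of $g(a+\epsilon b)$ varies, so this derivative has the form $y\psi$, for a column $y$ and a row $\psi$ over $K$. Conjugation gives $(g^ky)(\psi g^{-k})\in\mathfrak g$ for all $k\in\mathbb Z$.

Put $\omega_n=\psi g^ny=\sum_i\theta_i\lambda_i^n$. By cyclicity all $\theta_i$ are nonzero, and $(\omega_n)_{n\in\mathbb Z}$ has no $d$ consecutive zeros. The additive semigroup generated by $\{n:\omega_n\ne0\}$ has elements of both signs, so it is a group $m'\mathbb Z$.

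Let $\zeta$ be a primitive $m'$-th root of unity. Then $\zeta^n\omega_n=\omega_n$ for all $n$, so $\zeta\lambda_1$ is also an eigenvalue. Thus $\hat a(\zeta\lambda_1)=\hat a(\lambda_1)=z$. Since $\lambda_1$ is transcendental over $\mathbb C$, we get $\hat a(\zeta t)\equiv\hat a(t)$. Hence $m'=1$.

A nonzero $\mathfrak g$-invariant subspace contains some $g^ky$, because $\psi$ is cyclic. It then contains $g^{k-n}y$ whenever $\omega_n\ne0$. So it contains every $g^jy$ and is the whole space.

*Step 2: the projection.* If $\mathfrak g=\mathfrak{gl}_d$, take $P=I$. Then (R2) follows from Burnside's theorem.

Otherwise $\mathbf G$ is the group of similitudes of a symplectic form $\Omega$. This form is unique up to a scalar and $\mathbf G$ is Galois invariant, so we may take $\Omega$ over $K$. The spectrum of $g$ is invariant under some map $\lambda\mapsto c/\lambda$. At $z=\infty$, $p$ eigenvalues have order $z^{1/p}$ and $q$ have order $z^{-1/q}$. The map must exchange these two groups, so $p=q$.

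Let $\Omega^\vee$ be the bivector dual to $\Omega$. The Lefschetz decomposition is
$$\Lambda^p=V_0\oplus(\Omega^\vee\wedge\Lambda^{p-2}),$$
where $V_0$ is the kernel of contraction with $\Omega$. The space $V_0$ is an irreducible representation of $Sp(\Omega)$ [FH, §17.2]. Let $P$ be the projection onto $V_0$. Burnside's theorem gives (R2).

For (R3), fix $z$ at which $\Omega$ is defined and nondegenerate. Every $p$-dimensional subspace has a Lagrangian complement. Indeed, in a suitable symplectic basis $(v_i,v_i')$ it is spanned by $v_i,v_i'$ ($i\le k$) and $v_j$ ($j>2k$). A Lagrangian complement is spanned by $v_i+v_{k+i}$, $v_i'-v_{k+i}'$ ($i\le k$) and $v_j'$ ($j>2k$).

So for $x\in\mathcal C\setminus\{0\}$ there is a Lagrangian $p$-vector $x'$ with $x\wedge x'\ne0$. As $\Omega^\vee\wedge x'=0$, we conclude that $x\notin\ker P$. The same argument in the dual space gives $x^TP\ne0$. ∎

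From now on, complex values of $z$ avoid the finite set in (R3) and the poles of $Q_1,Q_2,f_0,x_0,P$.

## 3. The point $z=\infty$

Put $\widehat M_w=M_w/D_w$ and $k=\lfloor|w|/p\rfloor$. Cut $w$ into blocks of $p$ letters. The leading coefficient of each full block has rank one, by Lemma 2.1. Hence
$$\deg\widehat M_w\le0,\qquad\deg\Lambda^2\widehat M_w\le-k. \tag{3.1}$$

There is therefore a constant $A$ such that, for every word $w$ and all sufficiently large $|z|$ (depending on $w$),
$$|z|^{-A}\le\frac{\|T_w\|}{|D_w|}\le|z|^A,\qquad\sigma(T_w)\le|z|^{A-|w|/p}. \tag{3.2}$$
Increasing $A$, we also have for large $|z|$
$$\|P\|\le|z|^A,\qquad\min(\|Px\|,\|x^TP\|)\ge|z|^{-A}\|x\|\quad(x\in\mathcal C). \tag{3.3}$$
To see the last bound, minimize its left side over unit $x\in\mathcal C$ and $|z|=t$. By (R3) the minimum is a positive semialgebraic function of large $t$. Such a function is bounded below by a power of $t$ [BCR, §2.6].

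Put $x_w=\widehat M_w\mathbf e$ and $f_w=\mathbf e^T\widehat M_w$. Since $\mathbf e^T\widehat M_w\mathbf e=1$, the nonzero entries of $\widehat M_w-x_wf_w$ are, up to sign, $2\times2$ minors of $\widehat M_w$. They have degree at most $-k$. Also
$$\widehat M_wx_v=x_{wv}\,(f_wx_v),$$
and $f_wx_v=D_{wv}/(D_wD_v)$ has degree zero. Hence $\deg(x_{wv}-x_w)\le-k$. Similarly $\deg(f_{vw}-f_w)\le-k$.

Take independent random letters $b_1,b_2,\dots,b_1',b_2',\dots$, and put $w(n)=b_1\cdots b_nb_n'\cdots b_1'$. The preceding estimates give
$$T_{w(n)}/D_{w(n)}\to u\phi\quad\text{over }\widehat K, \tag{3.4}$$
where the column $u=u(b_1,b_2,\dots)$ and the row $\phi=\phi(b_1',b_2',\dots)$ are independent.

The columns of $T_w$ lie in $\mathcal C$, so (3.2) and (3.3) give $\deg(PT_w/D_w)\ge-2A$. Thus $Pu\phi\ne0$. As $u\phi$ commutes with $P$,
$$Pu=u\ne0,\qquad\phi P=\phi\ne0 .$$
Finally, $u(b_1,b_2,\dots)$ is a nonzero scalar multiple of $T_{b_1}u(b_2,b_3,\dots)$. This follows by passing to the limit in $T_{b_1w}=T_{b_1}T_w$, since $D_{b_1w}/D_w=\mathbf e^TM_{b_1}x_w$ converges to an element of degree $W$. The symmetric statement holds for $\phi$.

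Let $\operatorname{rk}w\ge1$ be the rank of $PT_w$ over $K$. Let $r$ be the least value that this rank takes with positive probability for a random word of some positive length. Fix such a length $\ell$.

Call a word $\pi$ of length $\ell$ *minimal* if $\operatorname{rk}\pi=r$ and, for a random word $v$ of any length, $\operatorname{rk}(\pi v)=\operatorname{rk}(v\pi)=r$ a.s. By Fubini's theorem, almost every word of length $\ell$ and rank $r$ is minimal.

**Lemma 3.1.** Let $\pi$ be minimal, and write $PT_\pi=\iota\kappa$ over $K$, with $\iota$ of size $s\times r$ and $\kappa$ of size $r\times s$. For each nonzero $y\in\widehat K^r$, almost surely $y^T\kappa u\ne0$ and $\phi\iota y\ne0$.

*Proof.* By symmetry it suffices to treat $u$. Consider rows $f$ over $\widehat K$ with $f=fP$, and put $h(f)=\mathbb P(fu=0)$.

The rows with $h(f)=1$ form a proper subspace. It is invariant under $T_b$ for almost every letter $b$. Invariance is a closed condition on $b$, because $T_b$ depends polynomially on $b$ within a finite-dimensional complex vector space. So the subspace is invariant for every letter, and by (R2) it is zero.

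Consequently, $s$ independent copies of $u$ span $\operatorname{col}P$ with some probability $\varepsilon_0>0$. Hence $h(f)^s\le1-\varepsilon_0$ for every $f\ne0$.

Now let $f=y^T\kappa$. By minimality, a.s. $fT_{b_1\cdots b_n}\ne0$ for all $n$. Therefore
$$\mathbb P(fu=0\mid b_1,\dots,b_n)=h(fT_{b_1\cdots b_n})\le(1-\varepsilon_0)^{1/s}<1 .$$
By Lévy's zero–one law the left side converges a.s. to the indicator of $\{fu=0\}$. This event therefore has probability zero. ∎

## 4. Good configurations

Put $N=20000s^2$. A *configuration* is a list of words $(\alpha;w_1,\dots,w_N;\beta)$ with $|\alpha|=|\beta|=\ell$ and all $w_i$ of a common length $\ell'$. In a random configuration all letters are independent.

Let $0<\delta<1$ and $\theta=\delta^2/s$. A configuration is *$\delta$-good at $z$* if the matrices $S_i=T_{w_i}(z)$ are nonzero and satisfy:

* **(G1)** $\sigma(S_i)\le\theta^4/32$ for all $i$.
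* **(G2)** For each $x\in\mathcal C\cap\operatorname{col}T_\beta(z)$, we have $\|S_ix\|\ge\delta\|S_i\|\|x\|$ for all but at most $s^2$ indices $i$.
* **(G3)** For each row $f$ with $f^T\in\mathcal C\cap\operatorname{col}T_\alpha(z)^T$, we have $\|fS_i\|\ge\delta\|f\|\|S_i\|$ for all but at most $s^2$ indices $i$.

These conditions are semialgebraic in the letters, hence measurable.

**Proposition 4.1.**

(i) There are $\ell',B,R_0$ such that, with positive probability, a random configuration is $|z|^{-B}$-good at every $z$ with $|z|\ge R_0$.

(ii) For a.e. $z$ there are $\ell'$ and $\delta$ such that a random configuration is $\delta$-good at $z$ with positive probability.

In both proofs, $(w_i(n),u_i,\phi_i)$, $1\le i\le N$, are independent copies of the objects in (3.4).

*Proof of (i).* Take further independent random words $\alpha,\beta$ of length $\ell$. With positive probability both are minimal, and we work on this event. Write $PT_\beta=\iota\kappa$. By Lemma 3.1, a.s. any $r$ of the rows $\phi_i\iota$ are linearly independent.

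Fix a set $I$ of $r$ indices, and stack the matrices $T_{w_i(n)}\iota/D_{w_i(n)}$, $i\in I$, vertically. The stack converges over $\widehat K$ to a matrix of rank $r$. By Cramer's rule, for all large $n$ it has a left inverse over $K$ whose degree is bounded independently of $n$.

For large $|z|$ and $x\in\mathcal C\cap\operatorname{col}T_\beta(z)$, write $Px=\iota y$. Apply the left inverse to bound $\|y\|$, and use $T_wP=PT_w$, (3.2) and (3.3). We obtain
$$\|x\|\le|z|^{B}\max_{i\in I}\frac{\|T_{w_i(n)}x\|}{\|T_{w_i(n)}\|}.$$
Here $B$ is a positive integer that may depend on the realization but not on $n$. The inequality holds for every large $n$, once $|z|$ exceeds a threshold depending on $n$ and on the realization.

Taking all sets $I$ gives (G2) with $\delta=|z|^{-B}$. After increasing $B$, (G3) follows by symmetry. By (3.2), (G1) holds for large $|z|$ as soon as $A-2n/p<-8B$.

So the countable union, over integers $B,n,R_0$, of the events
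$$\{(\alpha;w_1(n),\dots,w_N(n);\beta)\text{ is }|z|^{-B}\text{-good for all }|z|\ge R_0\}$$
has positive probability. Hence one of them has positive probability. ∎

For (ii) we need products that are nearly of rank one at a given complex $z$.

**Lemma 4.2.** Let $G_1,\dots,G_N\in GL_r(K)$, with $N\ge2r^2$. Suppose that any $r^2$ of them are linearly independent over $K$. Suppose also that $\operatorname{tr}G_1\neq 0$, and that the eigenvalues of $G_1(z)/\operatorname{tr}G_1(z)$ tend to $1,0,\dots,0$ as $z\to\infty$. Then for a.e. $z$, the infimum of $\sigma$ over the monoid $\Gamma_z$ generated by the $G_i(z)$ is zero.

*Proof. Step 1: for a.e. $z$, the matrices $g\otimes\bar g$, $g\in\Gamma_z$, span $\operatorname{Mat}_r\otimes\operatorname{Mat}_r$.*

Put $G_i^\sharp(z')=\overline{G_i(\overline{z'})}$, which is rational in $z'$. Let $\mathcal B$ be the complex unital algebra generated by the matrices $G_i(z)\otimes G_i^\sharp(z')$. Fix $z'$ at which the invertibility and independence hypotheses hold, and then take $|z|$ very large.

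Let $\Pi$ be the rank-one spectral projection of $G_1(z)$ for its dominant eigenvalue. Then $\Pi\otimes I$ is a spectral projection of $G_1\otimes G_1^\sharp$, so it lies in $\mathcal B$. Hence $\mathcal B$ contains
$$(\Pi\otimes I)(G_i\otimes G_i^\sharp)(\Pi\otimes I)=\operatorname{tr}(\Pi G_i)\,\Pi\otimes G_i^\sharp .$$
The trace vanishes for fewer than $r^2$ indices, and the remaining $G_i^\sharp$ span $\operatorname{Mat}_r$. So $\Pi\otimes\operatorname{Mat}_r\subset\mathcal B$. Multiplying by generators on both sides gives $G_i\Pi G_j\otimes\operatorname{Mat}_r\subset\mathcal B$ for all $i,j$. Thus $\mathcal B$ is the full algebra.

Choose $r^4$ products of generators that form a basis at this point $(z,z')$. The determinant of their coordinates is a nonzero rational function of $(z,z')$. It is therefore nonzero at $(z,\bar z)$ for a.e. $z$. This proves Step 1.

*Step 2.* Fix such a $z$, and let $\Sigma$ be the closure of $\mathbb C\Gamma_z$. Choose a nonzero $h\in\Sigma$ of least rank $t$. It suffices to show that $t=1$.

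Factor $h=h_1h_2$ through $\mathbb C^t$. The set $\Gamma'=h_2\Sigma h_1$ is a semigroup of $t\times t$ matrices, closed under scalar multiplication. If $Y$ lies in its closure, then $h_1Yh_2\in\Sigma$, so $Y$ is zero or invertible. By compactness, the nonzero elements of $\Gamma'$ have bounded condition numbers.

The elements of $\Gamma'$ with $|\det|=1$ therefore form a bounded semigroup. Its closure is a compact group, which preserves some Hermitian inner product. If $t\ge2$, take $y_1,y_2$ orthonormal for this product. Then
$$\langle h_2gh_1y_1,\,h_2gh_1y_2\rangle=0\qquad(g\in\Gamma_z).$$
This relation is linear in $g\otimes\bar g$, so by Step 1 it holds for every $r\times r$ matrix $g$. That is impossible, since $h_2gh_1$ can be any $t\times t$ matrix. ∎

*Proof of Proposition 4.1(ii).* Choose a minimal word $\pi$ in the support of the law of a random word of length $\ell$ conditioned to have rank $r$. Write $PT_\pi=\iota\kappa$.

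*Step 1: choice of words.* By Lemma 3.1 and the independence of $u_i$ and $\phi_i$, any fixed nonzero linear functional on $\operatorname{Mat}_r(\widehat K)$ is a.s. nonzero at the rank-one matrix $Y_i=\kappa u_i\phi_i\iota$. So a.s. any $r^2$ of the $Y_i$ are independent, and $\operatorname{tr}Y_1\ne0$.

Put $G_i=\kappa T_{w_i(n)}\iota$, so that $G_i/D_{w_i(n)}\to Y_i$. For large $n$, any $r^2$ of the $G_i$ are independent. Also, the characteristic polynomial of $G_1/\operatorname{tr}G_1$ differs from $t^{r-1}(t-1)$ by coefficients of negative degree.

With probability tending to one, $w_i(n)$ contains a subword of rank $r$. Then $w_i(n)$, $\pi w_i(n)$ and $w_i(n)\pi$ a.s. all have rank $r$. Frobenius' rank inequality gives $\operatorname{rk}(\pi w_i(n)\pi)\geq r$, so $G_i$ is invertible.

We may therefore fix words $w_1,\dots,w_N$ of equal length for which Lemma 4.2 applies. Fix $z$ satisfying its conclusion. Discarding finitely many more values, assume that at $z$ the matrices $\iota,\kappa,G_i$ have rank $r$ and any $r^2$ of the $G_i$ are independent. All matrices below are evaluated at $z$.

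*Step 2: a rank-one limit.* For $\rho=\pi w_{i_1}\pi\cdots w_{i_k}\pi$ we have $PT_\rho=\iota G_{i_1}\cdots G_{i_k}\kappa$. So there are words $\rho_n$ of this form such that $T_{\rho_n}/\|T_{\rho_n}\|\to h$ with $\operatorname{rank}Ph\le1$. Since $h\mathcal C\subset\mathcal C$ and $h\ne0$, (R3) gives $Ph\ne0$.

Suppose that $\operatorname{rank}h\ge2$. The Zariski closure of $h\mathcal C$ is an irreducible subcone of $\mathcal C$ spanning $\operatorname{col}h$, so it has dimension at least two. It therefore meets the hyperplane $\ker P\cap\operatorname{col}h$ of $\operatorname{col}h$ in a nonzero point. This contradicts (R3).

Thus $h$ has rank one. It commutes with $P$, so $h=Ph=\iota y\psi\kappa$ for a nonzero column $y$ and a nonzero row $\psi$.

*Step 3: a good configuration.* Put $h_i=T_{w_i}hT_{w_i}$. It has rank one, since $\kappa h_i\iota=G_iy\psi G_i\ne0$. Consider the compact set
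$$\mathcal X=\{x\in\mathcal C:\|x\|=1,\ Px\in\operatorname{col}\iota\}.$$
For $x\in\mathcal X$ write $Px=\iota y'$. By (R3), $y'\ne0$. We have
$$h_ix=(\psi G_iy')\,T_{w_i}\iota y,$$
and this vanishes for fewer than $r^2$ indices $i$. By compactness there is $\delta>0$ such that
$$\max_{i\in I}\|h_ix\|/\|h_i\|>2\delta\qquad\text{for all }x\in\mathcal X\text{ and all }|I|=r^2 .$$
The symmetric statement holds for rows. For large $n$, these inequalities remain true with $T_{w_i\rho_nw_i}$ in place of $h_i$, and these matrices satisfy (G1) strictly.

*Step 4: positive probability.* The strict inequalities survive small perturbations of the letters of the words $w_i\rho_nw_i$. Such perturbations have positive probability, because all letters lie in the support.

If $\beta$ is close to $\pi$ and $\operatorname{rk}\beta=r$, then $PT_\beta(z)$ has rank exactly $r$, and its column space is close to $\operatorname{col}\iota$. By compactness, every unit vector in $\mathcal C\cap\operatorname{col}T_\beta(z)$ is then close to $\mathcal X$. This gives (G2), and (G3) is symmetric. Such words $\alpha,\beta$ have positive probability by the choice of $\pi$. ∎

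## 5. Decoupling

**Proposition 5.1.** For a.e. $z$ there are $c,C>0$ with the following property. Let $x,x',f^T,f'^T\in\mathcal C$, and let $X=T_w(z)$ for a random word $w$ of length $k$. Then, with probability at least $1-Ce^{-ck}$,
$$\big|(fXx)(f'Xx')-(fXx')(f'Xx)\big|\le e^{-ck}\,\big|(fXx')(f'Xx)\big| . \tag{5.1}$$
This also holds for every $|z|\ge R_0$, with $c,C$ independent of such $z$.

We first prove a deterministic estimate. Call a product of matrices *$\theta$-aligned* if its norm is at least $\theta$ times the product of the norms of the indicated factors.

**Lemma 5.2.** Let $0<\theta\le1$, and let $S_1,\dots,S_m$ be nonzero matrices with $\sigma(S_i)\le\theta^4/32$. Let $h_0$ be a row, $h_m$ a column, and $h_1,\dots,h_{m-1}$ matrices. Suppose that $h_0S_1$, $S_mh_m$ and all $S_ih_iS_{i+1}$ are $\theta$-aligned. Then
$$|h_0S_1h_1\cdots S_mh_m|\ge(\theta/2)^{m+1}\prod_i\|h_i\|\prod_i\|S_i\| .$$

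*Proof.* We may assume that all factors have norm one. Write $S_i=v_i\psi_i+E_i$, with a unit column $v_i$, a unit row $\psi_i$, and $\|E_i\|\le\theta^4/32$. Put $\psi_0=1$ and $v_{m+1}=1$. Alignment gives $|\psi_ih_iv_{i+1}|\ge7\theta/8$ for $0\le i\le m$.

Let $y_i=h_iS_{i+1}\cdots S_mh_m$ and $t_i=\psi_iy_i$. We show by downward induction that $|t_i|\ge\frac\theta2\|y_i\|>0$. This holds for $i=m$. If it holds for $i$, then
$$y_{i-1}=t_ih_{i-1}(v_i+\epsilon_i),\qquad\|\epsilon_i\|=\|E_iy_i\|/|t_i|\le\theta/8 .$$
Hence $|t_{i-1}|\ge\frac34\theta|t_i|$ and $\|y_{i-1}\|\le\frac98|t_i|$, which completes the induction. Multiplying the lower bounds gives the required bound on $|t_0|$. ∎

*Proof of Proposition 5.1.* Take $\ell',\delta$ from Proposition 4.1. Cut $w$ into blocks of length $2\ell+\ell'$ and a remainder. Generate each block by sampling a random configuration and an independent uniform index $i\le N$, and writing $\alpha w_i\beta$. This gives $w$ the correct law.

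Except with exponentially small probability, the number $m$ of good configurations is at least a fixed positive multiple of $k$. The constants depend only on the block length and on the probability of being good. By Proposition 4.1(i), they are uniform for $|z|\ge R_0$.

Condition on everything except the indices chosen in the good blocks. Then
$$X=h_0S_1h_1\cdots S_mh_m,$$
where the $h_i$ are fixed. The $S_i$ are independent, and each is chosen uniformly from the $N$ matrices of its configuration. Each $S_i$ is immediately preceded by its $T_\alpha$ and followed by its $T_\beta$.

Declare all indices $1,\dots,m$ alive. Perform the following deletions, in any order, for as long as possible.

1. Let $i<j$ be consecutive living indices, and let $Y$ be the product of all factors strictly between $S_i$ and $S_j$. If $S_iYS_j$ is not $\theta$-aligned, delete both $i$ and $j$.
2. Let $i$ be the first living index, and let $Y$ be the product of all factors before $S_i$. If $(fY)S_i$ or $(f'Y)S_i$ is not $\theta$-aligned, delete $i$.
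3. Do the symmetric operation at the right end, with $x$ and $x'$.

Deleted matrices remain in the product.

*Probability of one deletion.* Fix the indices in a deletion and condition on $Y$. We claim that the failure of alignment has probability at most $2s^2/N=10^{-4}$. For types 2 and 3 this is (G3) and (G2).

For type 1, apply (G2) to a longest column of $Y$. Except with probability at most $s^2/N$,
$$\|S_iY\|\ge\delta s^{-1/2}\|S_i\|\|Y\|.$$
Then apply (G3) for $S_j$ to a longest row of $S_iY$. Since $\theta=\delta^2/s$, the claim follows.

*Counting the outcomes.* At the end, give each index one of five labels: alive, deleted at the left end, deleted at the right end, left member of a deleted pair, or right member of a deleted pair. Deleted pairs do not cross, so the labels determine the pairs, as with matched brackets. A labelling therefore determines a list of alignment failures.

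Fix an attainable labelling, and one order of deletions that produces it. Each failure in its list depends only on the matrices deleted at that step or earlier. Exposing the matrices in this fixed order shows that a list of $t$ failures has probability at most $10^{-4t}$.

If at least $m/2$ indices are deleted, then $t\ge m/4$. This event therefore has probability at most $5^m10^{-m}=2^{-m}$.

*Conclusion.* Suppose that $m'\ge m/2$ indices survive, with $m'\geq1$. Absorb the deleted matrices into the $h_i$, and absorb $f,f',x,x'$ into the end factors. Lemma 5.2 bounds $|fXx'|$ and $|f'Xx|$ from below.

The left side of (5.1) is $|(f\wedge f')(\Lambda^2X)(x\wedge x')|$. Bound it from above factor by factor, using (G1) for the survivors. The same product of norms occurs in both bounds. Hence (5.1) holds with $e^{-ck}$ replaced by
$$(\theta^4/32)^{m'}(2/\theta)^{2m'+2}\le2^{-m'} .$$
This bound does not depend on $\delta$, which gives the stated uniformity. ∎

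## 6. Proofs of Theorems 1 and 2

Number the letters of the infinite band matrix $1,2,\dots$. Let $D_{[i,j]}$ be the characteristic polynomial for the letters $i,\dots,j$, and let $\nu_{[i,j]}$ be its unnormalized zero counting measure. For empty intervals put $D=1$ and $\nu=0$. Define
$$\tau_{[i,j]}=\nu_{[i,j]}-\nu_{[i+1,j]}-\nu_{[i,j-1]}+\nu_{[i+1,j-1]} .$$
The signed measure $\tau_{[1,k]}$ has total variation at most $4Wk$. Its total mass is $W$ for $k=1$ and zero for $k\ge2$. Telescoping gives
$$nW\mu_{nW}=\nu_{[1,n]}=\sum_{1\le i\le j\le n}\tau_{[i,j]} . \tag{6.1}$$

Put
$$L_{z,z'}(\lambda)=\log\frac{|z-\lambda|}{|z'-\lambda|},\qquad L_{z,z'}(\infty)=0,\qquad X_k(z,z')=\int L_{z,z'}\,d\tau_{[1,k]} .$$
We exclude the countably many $z$ that are atoms of some $\mathbb E\nu_{[1,k]}$. Then a.s. all $D_{[i,j]}(z)$ are nonzero.

Condition on the two end letters $b_1,b_k$. Apply Proposition 5.1 to the interior letters, with $f=f_0T_{b_k}$, $x=T_{b_1}x_0$, $f'=f_0$ and $x'=x_0$. It shows that
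$$\frac{D_{[1,k]}D_{[2,k-1]}}{D_{[2,k]}D_{[1,k-1]}}(z)=1+O(e^{-ck})$$
except with probability $O(e^{-ck})$. Using this at $z$ and $z'$, together with the Cauchy–Schwarz inequality, gives
$$\mathbb E|X_k(z,z')|\le Ce^{-ck/2}\Big(1+\big(\mathbb EX_k(z,z')^2\big)^{1/2}\Big). \tag{6.2}$$
This holds for a.e. pair $(z,z')$. It holds with uniform constants for all non-excluded $z,z'$ of modulus at least $R_0$.

### Convergence on the Riemann sphere

For any disc $\mathbb D$, the map $\lambda\mapsto L_{\cdot,\cdot}(\lambda)$ is continuous from the Riemann sphere to $L^2(\mathbb D^2)$, and hence bounded. Therefore $\int_{\mathbb D^2}\mathbb EX_k^2\le C_{\mathbb D}k^2$. It follows that $\sum_kk^{-4}\,\mathbb EX_k(z,z')^2<\infty$ for a.e. $(z,z')$. By (6.2),
$$\sum_k\mathbb E|X_k(z,z')|<\infty\quad\text{for a.e. }(z,z').$$

Integrate $L_{z,z'}$ against (6.1) and divide by $n$. Birkhoff's theorem applies to the intervals of each fixed length. It also bounds the upper limit of the absolute contribution of lengths greater than $k_0$ by $\sum_{k>k_0}\mathbb E|X_k|$. Using Fubini's theorem, we find that almost surely, for a.e. $(z,z')$,
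$$\int L_{z,z'}\,d\mu_{nW}\to\Psi(z,z'):=\frac1W\sum_k\mathbb EX_k(z,z') . \tag{6.3}$$

Fix such a realization, and let $\mu$ be a subsequential weak limit of $\mu_{nW}$ on the sphere. By the continuity noted above, the left side of (6.3) converges along that subsequence to $\int L_{z,z'}\,d\mu$ in $L^2(\mathbb D^2)$. Hence $\int L_{z,z'}\,d\mu=\Psi(z,z')$ a.e.

Taking the Laplacian in $z$ determines $\mu$ on $\mathbb C$, and thus on the sphere. So $\mu_{nW}$ converges a.s. to a nonrandom probability measure $\mu$ on the sphere.

### No mass at infinity

Let
$$\chi_R(\lambda)=\frac1{2\pi\log2}\int_0^{2\pi}L_{2Re^{it},Re^{it}}(\lambda)\,dt=\frac1{\log2}\log\frac{\max(2R,|\lambda|)}{\max(R,|\lambda|)} .$$
This continuous function takes values in $[0,1]$. It equals $1$ for $|\lambda|\le R$ and $0$ for $|\lambda|\ge2R$. Put $\eta_k(R)=\mathbb E\int\chi_R\,d\tau_{[1,k]}$.

By scaling, $\int_0^{2\pi}L_{2Re^{it},Re^{it}}(\lambda)^2\,dt$ is bounded uniformly in $R$ and $\lambda$. Integrating the uniform version of (6.2) over $t$ gives
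$$|\eta_k(R)|\le Cke^{-ck/2}\qquad(R\ge R_0).$$
Taking expectations in (6.1) and letting $n\to\infty$ yields
$$W\int\chi_R\,d\mu=\sum_k\eta_k(R).$$
As $R\to\infty$, $\eta_k(R)$ tends to the total mass of $\tau_{[1,k]}$. By dominated convergence the right side tends to $W$. Thus $\mu(\mathbb C)=1$. This proves (a) in both theorems.

### Proof of (b)

Let $n$ run through multiples of $W$. Jensen's formula and Hadamard's inequality give
$$\int\log^+\frac{|\lambda|}R\,d\mu_n\le\frac1n\sum_{j\le n}\log\Big(1+\frac{\|a_j\|}R\Big).$$
The right side converges a.s. to a constant that tends to zero as $R\to\infty$. Together with (a), this gives
$$\int\log^+|\lambda|\,d\mu_n\to\int\log^+|\lambda|\,d\mu<\infty.$$

The map $\lambda\mapsto\log|\cdot-\lambda|-\log^+|\lambda|$ extends continuously from the sphere to $L^2(\mathbb D)$. Hence $U_n(z):=\frac1n\log|\det(z-H_n)|$ converges a.s. to $U$ in $L^2_{\rm loc}$.

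By (6.3), for a.e. $z'$ we also have $U_n(z)-U_n(z')\to U(z)-U(z')$ for a.e. $z$. Comparing these two limits in measure, as functions of $z$, gives $U_n(z')\to U(z')$. This proves (b) in both theorems.

### Proof of (c)

By §2.1 we may work in Case I, where $T_w=M_w$. Fix a non-excluded $z$ for which Proposition 5.1 holds. Write a random word of length $n\ge2k$ as $w=v_1v_2v_3$, with $|v_1|=|v_3|=k$.

Condition on the other letters and apply (5.1), first with $X=M_{v_1}$ and then with $X=M_{v_3}$. Except with probability $O(e^{-ck})$, all standard basis vectors $e_I,e_J$ satisfy
$$|e_I^TM_we_J|\,|D_{v_1}|\le2\,|e_I^TM_{v_1}\mathbf e|\,|\mathbf e^TM_we_J|,$$
$$|\mathbf e^TM_we_J|\,|D_{v_3}|\le2\,|D_w|\,|\mathbf e^TM_{v_3}e_J| .$$
On this event,
$$1\le\frac{\|M_w\|}{|D_w|}\le4s\,\frac{\|M_{v_1}\|}{|D_{v_1}|}\,\frac{\|M_{v_3}\|}{|D_{v_3}|} .$$
The right side is a.s. finite, and its law does not depend on $n$. Letting $n\to\infty$ and then $k\to\infty$ shows that $\frac1n\log(\|M_w\|/|D_w|)\to0$ in probability.

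By the Furstenberg–Kesten theorem, almost surely
$$\frac1n\log\|M(a_n)\cdots M(a_1)\|\to\Phi(z):=\mathbb E\log|a_1(p)|+\gamma_1(z)+\dots+\gamma_p(z).$$
So (b) gives $\Phi=U$ a.e.

The function $\Phi$ is the decreasing limit of the subharmonic functions $2^{-j}\mathbb E\log\|M_w(z)\|$, $|w|=2^j$. Hence it is subharmonic. Subharmonic functions that agree a.e. agree everywhere, which proves (c).

### Proof of (d)

We argue as in [CS, GK]. Since $|\det g(a)|=|a(-q)/a(p)|$,
$$\gamma_1+\dots+\gamma_p\ge\frac pd\,\mathbb E\log\left|\frac{a_1(-q)}{a_1(p)}\right|>-\infty .$$
By (b) and (c), the function $\lambda\mapsto\log|z-\lambda|$ is therefore $\mu$-integrable for every $z$. Hence, as $\delta\to0$,
$$\mu\{|\lambda-z|\le\delta\}\log\frac1\delta\le\int_{|\lambda-z|\le\delta}\big|\log|z-\lambda|\big|\,d\mu(\lambda)\to0 .$$
This completes the proofs of Theorems 1 and 2. ∎

## 7. General i.i.d. blocks

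**Proposition 7.1.** There is a band matrix with entries in $\{0,\pm1\}$ and i.i.d. groups of seven rows for which $\mu_{7n}$ does not converge in probability.

*Proof.* Let $\varepsilon_j$ be independent uniform signs. We take the weighted adjacency matrix of a directed graph whose $j$-th cell has the vertices $R_j^+,R_j^-,L_j,X_j,Y_j,X_j',Y_j'$. The edges leaving cell $j$ are:

* with weight $\varepsilon_j$: $R_j^-\to R_{j+1}^-$;
* with weight $1$: $R_j^+\to R_{j+1}^+$, $L_j\to L_{j-1}$, $R_j^\pm\to X_j$, $X_j\to L_j$, $R_j^\pm\to Y_{j+1}$, $L_j\to X_j'$, $X_j'\to R_j^\pm$ and $L_j\to Y_{j-1}'$;
* with weight $-1$: $Y_j\to L_{j-1}$ and $Y_j'\to R_{j+1}^\pm$.

Restrict to the cells $1,\dots,n$. Eliminate the $4n$ vertices of types $X,Y,X',Y'$ by a Schur complement, which contributes a factor $z^{4n}$. The resulting edges $R_j^\pm\to L_j$ cancel unless $j=n$, and the edges $L_j\to R_j^\pm$ cancel unless $j=1$. The surviving ones have weight $1/z$.

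The remaining graph has exactly two cycles. Both have length $2n$, and they intersect. Hence
$$\det(z-H_{7n})=z^{5n-2}\big(z^{2n+2}-1-\varepsilon_1\cdots\varepsilon_{n-1}\big).$$
If the product of signs is $-1$, then $\mu_{7n}=\delta_0$. If it is $+1$, a proportion tending to $2/7$ of the eigenvalues lies near the unit circle. These products are independent uniform signs as $n\geq2$ varies, so $\mu_{7n}$ does not converge in probability. ∎

## References

[AMS] H. Abels, G. Margulis, G. Soifer, Semigroups containing proximal linear maps, *Israel J. Math.* 91 (1995).

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BG] A. Böttcher, S. Grudsky, *Spectral Properties of Banded Toeplitz Matrices*, SIAM, 2005.

[BH] F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989).

[CS] W. Craig, B. Simon, Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices, *Comm. Math. Phys.* 90 (1983).

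[DD] B. Deroin, R. Dujardin, Random walks, Kleinian groups, and bifurcation currents, *Invent. Math.* 190 (2012).

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[GK] I. Goldsheid, B. Khoruzhenko, The Thouless formula for random non-Hermitian Jacobi matrices, *Israel J. Math.* 148 (2005); arXiv:math-ph/0312022.

[GM] I. Goldsheid, G. Margulis, Lyapunov indices of a product of random matrices, *Russian Math. Surveys* 44 (1989).

[Go] S. Gouëzel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, *Tunisian J. Math.* 4 (2022).

[GQS] V. Guillemin, D. Quillen, S. Sternberg, The classification of the irreducible complex algebras of infinite type, *J. Analyse Math.* 18 (1967).

[GS] M. Goldstein, W. Schlag, Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions, *Ann. of Math.* 154 (2001).

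[H0] Y. Han, Circular law for non-Hermitian block band matrices with slowly growing bandwidth, arXiv:2511.01744.

[H1] Y. Han, The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law, arXiv:2609.01295.

[H2] Y. Han, Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices, arXiv:2612.04018.

[Hi] I. I. Hirschman, The spectra of certain Toeplitz matrices, *Illinois J. Math.* 11 (1967).

[Pe] A. Péneau, Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions, arXiv:2402.05751.

[SS] P. Schmidt, F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, *Math. Scand.* 8 (1960).

[WWYZ] X. Wang, Z. Wang, J. You, Q. Zhou, Winding number, density of states and acceleration, arXiv:2304.02486.
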